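# Gradient continuity up to the boundary for the infinity Laplacian: a sharp square-Dini criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove pointwise boundary gradient estimates for $\Delta_\infty u=f\in L^\infty$ in every dimension. If the domain and the data are $C^{1,\omega}$ and $\int_0^1\omega(t)^2\,dt/t<\infty$, then $u$ is uniformly differentiable at the boundary. For $\omega(t)=t^\alpha$ the rate is a power, and for small $\alpha$ we find the optimal exponent, $\alpha/(2+\alpha)$. Combined with the interior estimate for infinity harmonic functions, this gives $C^1$ and $C^{1,\gamma}$ regularity on the closed domain. If the integral diverges, $C^1$ regularity up to the boundary fails.

## 1. Introduction

Let $n\ge2$. We study viscosity solutions of
$$\Delta_\infty u:=\langle D^2u\,Du,Du\rangle=f\ \text{ in }\Omega\subset\mathbb R^n,\qquad u=g\ \text{ on }\partial\Omega. \tag{1.1}$$

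### Previous results

**Interior.** Infinity harmonic functions ($f=0$) are $C^1$ in the plane (Savin [S]) and everywhere differentiable in all dimensions (Evans–Smart [ESm]). Lindgren [Lg] proved differentiability for $f\in C^1$. We will use the following estimate.

> **(I$_n$)** There are $\alpha_n\in(0,1)$ and $C_n$ such that every bounded infinity harmonic function $h$ in $B_1\subset\mathbb R^n$ satisfies $\|Dh\|_{C^{0,\alpha_n}(B_{1/2})}\le C_n\operatorname{osc}_{B_1}h$.

Evans and Savin [ESa] proved (I$_2$). Xu [X] recently obtained $C^{1,1/3}_{\rm loc}$ regularity in the plane; see also [STU]. For $n\ge3$, (I$_n$) is the main theorem of the October 2026 preprint [O], which makes no boundary claim.

**Boundary.** For $f=0$, Wang and Yu [WY] proved $u\in C^1(\overline\Omega)$ when $n=2$ and $\partial\Omega$ and $g$ are $C^2$. In higher dimensions they proved differentiability at boundary points for $C^1$ data. Hong extended boundary differentiability to bounded continuous $f$ and differentiable data [H1]. He also showed that $C^1$ domains and data do not give $u\in C^1(\overline\Omega)$ [H2]. Wang and Jiang [WJ] obtain global $C^{1,1/3}$ regularity under an additional curvature assumption on the level sets of the solution itself.

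To my knowledge, three questions remained open:

1. Is $Du$ Hölder continuous up to the boundary, even for $n=2$, $f=0$ and smooth data?
2. Is $Du$ continuous up to the boundary when $n\ge3$?
3. Which regularity of the data, between $C^1$ and $C^2$, is needed for this continuity?

### New results

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. It is *square-Dini* if
$$\int_0^1\frac{\omega(t)^2}{t}\,dt<\infty .$$
This is strictly weaker than the Dini condition. A function is $C^{1,\omega}$ if its gradient has modulus of continuity $C\omega$. A domain is $C^{1,\omega}$ if it is locally the epigraph of such a function.

**Theorem 1 (pointwise boundary estimate).** Let $\Omega$ be open with $0\in\partial\Omega$. Let $u\in C(\overline\Omega\cap B_1)$ satisfy $|u|\le1$ and $|\Delta_\infty u|\le1$ in $\Omega\cap B_1$. Suppose that, for some $p\perp e_n$ with $|p|\le1$,
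$$\begin{gathered}B_1\cap\{x_n>|x|\omega(|x|)\}\subset\Omega,\qquad \overline\Omega\cap B_1\subset\{x_n\ge-|x|\omega(|x|)\},\\ |u-p\cdot x|\le|x|\omega(|x|)\quad\text{on }\partial\Omega\cap B_1 .\end{gathered}\tag{1.2}$$

(a) If $\omega$ is square-Dini, there is $a\in\mathbb R$ with $|a|\le C$ and
$$|u(x)-p\cdot x-ax_n|\le|x|\,\sigma(|x|)\quad\text{in }\overline\Omega\cap B_1 .$$
Here $\sigma$ is nondecreasing, $\sigma(0+)=0$, and $C,\sigma$ depend only on $\omega$.

(b) There is an absolute constant $\alpha_*>0$ with the following property. If $\omega(t)=Kt^\alpha$ with $0<\alpha\le1$, and $\bar\alpha=\min\{\alpha,\alpha_*\}$, then one can take $\sigma(t)=C(K,\alpha)\,t^{\bar\alpha/(2+\bar\alpha)}$.

No constant in Theorem 1 depends on the dimension.

**Theorem 2 (global regularity).** Let $\omega$ be square-Dini. Let $\Omega$ be a bounded $C^{1,\omega}$ domain, $g\in C^{1,\omega}(\mathbb R^n)$ and $f\in C(\Omega)\cap L^\infty(\Omega)$. Then every solution $u\in C(\overline\Omega)$ of (1.1) belongs to $C^1(\overline\Omega)$. If $\omega(t)=t^\alpha$, there is $\gamma=\gamma(n,\alpha)>0$ such that
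$$\|u\|_{C^{1,\gamma}(\overline\Omega)}\le C(n,\alpha,\Omega)\big(\|u\|_{\infty}+\|f\|_\infty^{1/3}+\|g\|_{C^{1,\alpha}}\big).$$

**Theorem 3 (sharpness).** Let $n\ge2$ and $f=0$.

(a) For every modulus $\omega$ that is not square-Dini, there are a bounded $C^{1,\omega}$ domain and $g\in C^\infty$ for which $u\notin C^1(\overline\Omega)$.

(b) For every $\alpha\in(0,1]$, there are a smooth bounded domain, equal to $\{x_n>0\}$ near $0$, and $g\in C^{1,\alpha}$, for which $-u(te_n)\asymp t^{1+\alpha/(2+\alpha)}$ as $t\downarrow0$.

Thus the square-Dini condition is necessary and sufficient for $C^1(\overline\Omega)$ regularity in the class of $C^{1,\omega}$ domains and data. The exponent in Theorem 1(b) is optimal for $\alpha\le\alpha_*$.

**Scope.** Theorems 1 and 3 use no interior gradient regularity. Theorem 2 uses (I$_n$), so for $n\ge3$ it relies on the preprint [O]. Our $\alpha_*$ is very small, and we do not decide whether $\alpha/(2+\alpha)$ is attained for all $\alpha<1$. The global exponent $\gamma$ is not claimed to be optimal.

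### Method

We adapt the idea that Li, Li and Wang [LLW] use for $|Du|^\gamma F(D^2u)=f$. One subtracts the affine part of the data, which shifts the gradient by a vector $p$ that becomes unbounded under rescaling. One then builds barriers near an almost flat boundary that are uniform in $p$, and iterates without flattening the boundary.

In [LLW] the iteration is closed by compactness, because the limit equations are uniformly elliptic. Here they are not. We instead work in thin tubes around the current gradient direction, with the proportions introduced by Evans and Savin [ESa]. In these tubes, comparison with cones [CEG] gives barriers that are uniform in $p$. It also gives an oscillation decay for $(u-p\cdot x)/x_n$, in the spirit of Krylov [K].

## 2. Cones and tubes

**Lemma 2.1.** Let $V\subset\overline B_R(z)$ be open with $z\notin V$, and let $S>0$, $F\ge0$. Suppose $u\in C(\overline V)$, $\Delta_\infty u\ge-F$ in $V$, and $u\le c+S|x-z|$ on $\partial V$. Then
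$$u\le c+(S+FR/S^2)|x-z|\quad\text{in }V .$$

*Proof.* For $F'>F$ put $\phi(t)=St+F'(2Rt-t^2)/(2S^2)$. On $[0,R]$ we have $\phi'\ge S$ and $St\le\phi\le(S+F'R/S^2)t$. Also $\Delta_\infty\phi(|x-z|)=\phi'^2\phi''\le-F'$ in $V$. Hence $u-\phi(|x-z|)$ has no maximum in $V$. Let $F'\downarrow F$. ∎

Fix $p\perp e_n$, **of arbitrary size**. For $a\ne0$ put
$$w=u-p\cdot x,\qquad \xi_a=p+ae_n,\qquad d_a(x)=\operatorname{dist}(x,\mathbb R\xi_a).$$
Each $d_a$ is a seminorm, and
$$|x|\le\frac{|\xi_a|}{|a|}\big(|x_n|+d_a(x)\big),\tag{2.1}$$
$$d_b(x)\le M d_a(x)+\frac{|a-b|}{|a|}|x_n|\qquad\text{if }M^{-1}\le|b/a|\le M.\tag{2.2}$$
To see this, write $x=(x_n/a)\xi_a+y$ with $y_n=0$. Then
$$d_a(x)^2=d_a(y)^2=\frac{\big(|p|^2|y|^2-(p\cdot y)^2\big)+a^2|y|^2}{|p|^2+a^2}.$$
This gives $|y|\le|\xi_a|d_a(x)/|a|$, and hence (2.1). It also gives $d_b(y)\le Md_a(y)$. Since $d_b(\xi_a)\le|a-b|$, (2.2) follows.

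The next lemma is our counterpart of the barrier lemma of [LLW]. Its constants do not depend on $p$.

**Lemma 2.2 (tube barrier).** Let $b\neq0$, $0<\rho\le h$ and $T=\{|x_n|\le h,\ d_b\le2\rho\}$. Assume $\overline\Omega\cap T\subset\{x_n>-h\}$. Let $u\in C(\overline\Omega\cap T)$ satisfy $\Delta_\infty u\ge-F$ in $V=\Omega\cap\operatorname{int}T$. Suppose that

- $w-bx_n\le E$ on $\partial\Omega\cap T$ and on the top $\overline\Omega\cap T\cap\{x_n=h\}$;
- $w-bx_n\le E+|b|\rho^2/(30h)$ on $\overline\Omega\cap T$.

Then $w-bx_n\le E+135Fh^2/b^2$ on $\overline\Omega\cap T\cap\{d_b\le\rho\}$.

*Proof.* It suffices to consider $\bar x\in V$ with $d_b(\bar x)\le\rho$. Put $S=|\xi_b|$, $\nu=\xi_b/S$ and $R=3hS/|b|$. By (2.1), $T\subset\overline B_R$. Let $z=\bar x-3R\nu$, so that $R\le|x-z|\le5R$ on $T$.

The cone $\Gamma(x)=\xi_b\cdot z+S|x-z|$ satisfies $\Gamma(\bar x)=\xi_b\cdot\bar x$. On $T$,
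$$\Gamma(x)-\xi_b\cdot x=S\big(|x-z|-\nu\cdot(x-z)\big)\ge\frac{S\,d_b(x-z)^2}{2|x-z|}\ge\frac{|b|\,d_b(x-\bar x)^2}{30h}.$$
On the side $\{d_b=2\rho\}$ we have $d_b(x-\bar x)\ge\rho$. Since $u-\xi_b\cdot x=w-bx_n$, it follows that $u\le\Gamma+E$ on $\partial V$. Lemma 2.1 gives $u(\bar x)\le\xi_b\cdot\bar x+E+15FR^2/S^2$, which is the claim. ∎

## 3. Improvement of flatness

For an interval $I=[a^-,a^+]$ of positive length, put
$$\theta=a^+-a^-,\qquad A=\max\{|a^-|,|a^+|\},\qquad \mu(I)=\theta A^3 .$$
Note that $\theta\le2A$. Let $3I$ be the concentric interval of length $3\theta$. Fix an endpoint $a$ with $|a|=A$; either choice is allowed in a tie. For $L>0$ set
$$Q=Q_I(L)=\{|x_n|\le AL,\ \ d_a(x)\le\sqrt{\theta A}\,L\}.$$

We fix the absolute constants
$$r=2^{-30},\quad\beta=\frac{r^2}8,\quad \delta=\frac12\,c\Big(\frac{\beta}{256}\Big),\quad q=1-\frac\beta2,\quad\eta=\frac\delta6,\quad\varepsilon_0=\frac{\delta\eta}{288},$$
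where $c(\tau)=\tau^2/3000$.

Let $u\in C(\overline\Omega\cap Q)$. We say that $w$ is **trapped** at $(I,L)$ if
$$a^-x_n-\delta\theta AL\le w\le a^+x_n+\delta\theta AL\quad\text{on }\overline\Omega\cap Q .$$
We say that the data are **$\varepsilon$-flat** at $(I,L)$ if

- (F1) $Q\cap\{x_n>\varepsilon\theta L\}\subset\Omega$ and $\overline\Omega\cap Q\subset\{x_n\ge-\varepsilon\theta L\}$;
- (F2) $|w|\le\varepsilon\theta AL$ on $\partial\Omega\cap Q$;
- (F3) $|\Delta_\infty u|\le\varepsilon\theta A/L$ in $\Omega\cap\operatorname{int}Q$.

**Proposition 3.1.** Suppose that $w$ is trapped and the data are $\varepsilon_0$-flat at $(I,L)$. Then for every $\mu'\in[q\mu(I),\mu(I)]$ there is an interval $I'\subset3I$ with $\mu(I')=\mu'$ such that $w$ is trapped at $(I',\eta L)$.

The statement is invariant under $(u,p,I)\mapsto(-u,-p,-I)$. It is also invariant under
$$u\mapsto\frac{u(AL\,\cdot)}{A^2L},\qquad p\mapsto p/A,\qquad I\mapsto I/A,\qquad L\mapsto1 .$$
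So in the rest of this section we take
$$L=1,\qquad a=1,\qquad I=[1-\theta,1],\qquad 0<\theta\le2 .$$
We write $d=d_1$ and $Q_s=\{|x_n|\le s,\ d\le\sqrt\theta\,s\}$.

The first lemma removes an additive error at the cost of a small change of slope.

**Lemma 3.2.** Let $\tau,s\in(0,1]$ and $c=c(\tau)$. Let $|b-1|\le2\theta$ and $|b|\ge\tau$. Suppose that the data are $\varepsilon$-flat with $\varepsilon\le cs$.

1. If $w\le(b-\tau\theta)x_n+c\theta s$ on $\overline\Omega\cap Q_s$, then $w\le bx_n+10\varepsilon\theta$ on $\overline\Omega\cap Q_{cs}$.
2. If $w\ge(b+\tau\theta)x_n-c\theta s$ on $\overline\Omega\cap Q_s$, then $w\ge bx_n-10\varepsilon\theta$ on $\overline\Omega\cap Q_{cs}$.

*Proof.* For (1), use Lemma 2.2 with $h=\tau s/8$ and $\rho=\sqrt\theta\,h/2$. We have $\tau\le|b|\le5$ and $|b-1|\le3\sqrt\theta$. So (2.2) with $M=5/\tau$ gives
$$Q_{cs}\subset T\cap\{d_b\le\rho\},\qquad T\subset Q_s .$$
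Since $\varepsilon\theta<h$, the set $\overline\Omega$ misses the bottom of $T$.

On $\partial\Omega\cap T$ we have $w-bx_n\le6\varepsilon\theta=:E$. On the top, $w-bx_n\le-\tau\theta h+c\theta s<0$. On all of $\overline\Omega\cap T$,
$$w-bx_n\le\tau\varepsilon\theta^2+c\theta s\le3c\theta s\le\frac{\tau^2\theta s}{960}\le\frac{|b|\rho^2}{30h}.$$
Finally, $135\varepsilon\theta h^2/b^2\le3\varepsilon\theta$. This proves (1). For (2), apply Lemma 2.2 in the same tube to $(-u,-p,-b)$. ∎

The second lemma turns a gain at one point into a gain in slope. Put
$$m=2^9\theta r^2 .$$

**Lemma 3.3.** Let $0\le\varepsilon\le\delta$. Assume (F1), (F2), and $\Delta_\infty u\ge-\varepsilon\theta$ in $\Omega\cap\operatorname{int}Q_1$. Suppose that $w\le x_n+\delta\theta$ on $\overline\Omega\cap Q_1$, and that some $z\in Q_r$ satisfies
$$z_n\ge4m,\qquad w(z)\le z_n-m.\tag{3.1}$$
Then $w\le(1-\beta\theta)x_n+3\varepsilon\theta$ on $\overline\Omega\cap Q_{r/32}$.

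*Proof.* **Step 1: the gain spreads along the gradient.** Let $P=|\xi_1|\ge1$ and $\nu=\xi_1/P$. Since $\nu_n=1/P$,
$$|y_n-\nu\cdot y/P|\le d(y)\quad\text{for all }y.\tag{3.2}$$
Define
$$G(y)=P(|y|-\nu\cdot y)+4m|y|/P,\qquad V=\{z+y:\ G(y)<2m\}.$$

Suppose $G(y)\le2m$, and put $t=|y|/P$. Then $t\le1/2$, and
$$d(y)^2\le2|y|(|y|-\nu\cdot y)\le4mt\le2m=(32\sqrt\theta\,r)^2 .$$
By (3.2),
$$-3m\le t-2m-2\sqrt{mt}\le y_n\le\tfrac12+\sqrt{2m}.$$
Thus $\overline V\subset\operatorname{int}Q_1$, and $x_n\ge m>\varepsilon\theta$ on $\overline V$. In particular $\overline V\subset\Omega$.

The function
$$\Gamma(x)=\xi_1\cdot x-m+G(x-z)=\xi_1\cdot z-m+(P+4m/P)|x-z|$$
is a cone. We have $u(z)\le\Gamma(z)$ by (3.1). On $\partial V$ we have $\Gamma=\xi_1\cdot x+m\ge u$, because $\delta\theta\le m$. Lemma 2.1 on $V\setminus\{z\}$, with $R=P/2$, gives $u\le\Gamma+\varepsilon\theta/4$ in $V$.

Let $h=1/32$. Take $x$ with $x_n=h$ and $d(x)\le\sqrt\theta\,r$, and put $y=x-z$. Then $|y_n-h|\le r$ and $d(y)\le2\sqrt\theta\,r\le3r$. By (3.2) and (2.1), $Ph/2\le\nu\cdot y\le|y|\le2Ph$. Therefore
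$$G(y)=\frac{P\,d(y)^2}{|y|+\nu\cdot y}+\frac{4m|y|}P\le\frac{4\theta r^2}h+8mh=\frac m2 .$$
So $x\in V$, and we have shown that
$$w\le x_n-m/4\quad\text{on }\{x_n=h,\ d\le\sqrt\theta\,r\}.\tag{3.3}$$

**Step 2: the gain returns to the boundary.** Use Lemma 2.2 with this $h$, with $b=1-\beta\theta\in[\frac12,1]$, and with $\rho=\sqrt\theta\,r/8$. By (2.2) with $M=2$,
$$d\le4\rho+2\beta\theta h\le\sqrt\theta\,r\ \text{ on }T,\qquad Q_{r/32}\subset T\cap\{d_b\le\rho\}.$$
In particular $T\subset Q_1$, and $\overline\Omega$ misses the bottom of $T$.

On $\partial\Omega\cap T$ we have $w-bx_n\le2\varepsilon\theta=:E$. On the top, (3.3) gives $w-bx_n\le-m/4+\beta\theta h<0$. Since $\delta\le r^2/256$, on $\overline\Omega\cap T$ we have
$$w-bx_n\le\delta\theta+\beta\theta h\le\frac{\theta r^2}{128}\le\frac{b\rho^2}{30h}.$$
As $135h^2/b^2<1$, the conclusion follows. ∎

**Proof of Proposition 3.1.** Write $\varepsilon=\varepsilon_0$. We first find $J=[b^-,b^+]\subset3I$ with $\mu(J)\le q\theta$ and
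$$b^-x_n-10\varepsilon\theta\le w\le b^+x_n+10\varepsilon\theta\quad\text{on }\overline\Omega\cap Q_{2\delta}.\tag{3.4}$$

*Case 1: some $z\in Q_r$ satisfies (3.1).* Lemma 3.3 gives the upper bound with $b^+=1-\beta\theta$. Put $\tau=\beta/256$ and choose
$$b^-\in\Big[1-\theta-\frac{\beta\theta}{32},\ 1-\theta-\frac{\beta\theta}{64}\Big]\quad\text{with }|b^-|\ge\tau .$$
If $\theta\le1/2$, any point of this interval will do. Otherwise its length is at least $2\tau$, so one of its endpoints will do.

Trapping and (F1) give $w\ge(b^-+\tau\theta)x_n-(\delta+\varepsilon)\theta$ on $\overline\Omega\cap Q_1$. Since $\delta+\varepsilon\le2\delta=c(\tau)$, Lemma 3.2 with $s=1$ gives the lower bound in (3.4). Moreover,
$$\mu(J)\le\theta\Big(1-\frac{31\beta}{32}\Big)\Big(1+\frac\beta{16}\Big)^3\le q\theta .$$

*Case 2: no $z\in Q_r$ satisfies (3.1).* In $\overline\Omega\cap Q_r$ we then have $w\ge x_n-m$ where $x_n\ge4m$. Where $x_n<4m$, trapping gives $w\ge x_n-4m\theta-\delta\theta\ge x_n-9m$. Hence
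$$|w-x_n|\le9m\le c(1/8)\,\theta r\quad\text{on }\overline\Omega\cap Q_r .$$
Lemma 3.2 with $\tau=1/8$ and $s=r$ gives (3.4) with $b^\pm=1\pm\theta/8$. Here $\mu(J)\le\frac\theta4(\frac54)^3\le q\theta$.

*Conclusion.* Since $\mu(J)\le\mu'\le\mu(3I)$, by continuity there is $I'$ with $J\subset I'\subset3I$ and $\mu(I')=\mu'$. Its parameters satisfy $\theta'\le3\theta$, $A'\le3$ and $|a'-1|\le2\theta$. Since $\theta'A'^3\ge\theta/2$, also $A'\ge1/2$ and $\theta'A'\ge\theta/18$.

By (2.2) with $M=3$, $Q_{I'}(\eta)\subset Q_{12\eta}=Q_{2\delta}$. Replacing $b^\pm$ in (3.4) by the endpoints of $I'$ costs at most $6\varepsilon\theta$, because $x_n\ge-\varepsilon\theta$. Finally,
$$16\varepsilon\theta=\delta\eta\theta/18\le\delta\theta'A'\eta .$$
So $w$ is trapped at $(I',\eta)$. ∎

## 4. Proof of Theorem 1

Define $\alpha_*\in(0,\frac12)$ by $\eta^{2\alpha_*}=q$. We may assume $\omega(t)\ge\sqrt t$ on $[0,1]$. In (a), replace $\omega$ by $\omega+\sqrt t$. In (b), replace $\alpha$ by $\bar\alpha$ and $K$ by $\max\{K,1\}$. All constants below depend only on $\omega$.

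**Step 1: initial trapping.** Apply Lemma 2.1 to $\pm u$ in $\Omega\cap B_{1/2}$, with $z=0$ and $S=2+\omega(1)$. This gives $|w|\le M|x|$ there, with $M=4+\omega(1)$.

Let $N=360M$. Let $h$ be so small that $6h<1/2$ and $\omega(6h)\le1/360$. We use Lemma 2.2 with $b=N$ and $\rho=h$. By (2.1), $T\subset\overline B_{6h}$. So on $\overline\Omega\cap T$ we have $x_n\ge-h/60$ and $|w|\le Nh/60$. The hypotheses of the lemma therefore hold with $E=6(N+1)h\,\omega(6h)$. The same applies to $(-u,-p)$, and we get
$$|w|\le Nx_n+(6N+7)h\,\omega(6h)\quad\text{on }\overline\Omega\cap\overline B_h .$$
Put $I_0=[-N,N]$. By (2.1), $Q_{I_0}(L)\subset\overline B_{5NL}$. Taking $h=5NL$, we see that $w$ is trapped at $(I_0,L)$ for all sufficiently small $L$. Set
$$\mu_0=\mu(I_0)=2N^4,\qquad A_*=\Big(N^4+\frac{216\mu_0}{1-q}\Big)^{1/4},\qquad c_*=\frac{\varepsilon_0}{8A_*^2}.$$

**Step 2: a criterion for flatness.** We claim that the data are $\varepsilon_0$-flat at $(I,L)$ whenever
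$$A\le A_*,\qquad5A_*L<1,\qquad\bar\omega:=\omega(5A_*L)\le c_*\,\mu(I)^{1/2}.\tag{4.1}$$

By (2.1) and $|\xi_a|\le2A_*$, we have $Q\subset\overline B_{5A_*L}$. Let $x\in Q$ satisfy $|x_n|\le|x|\bar\omega$. Then (2.1) gives
$$|x|\le\frac{2A_*}A\big(|x|\bar\omega+\sqrt{\theta A}\,L\big),\qquad\text{where}\quad\frac{2A_*\bar\omega}A\le2A_*c_*\sqrt{\theta A}\le\frac12 .$$
Hence $|x|\le4A_*\sqrt{\theta/A}\,L$, and
$$|x|\bar\omega\le4A_*c_*\theta AL\le\varepsilon_0\theta L\min\{1,A\}.$$
Together with (1.2), this proves (F1) and (F2). Also $L\le\bar\omega^2\le c_*^2\theta A^3\le\varepsilon_0\theta A$, which gives (F3).

**Step 3: iteration.** Put $L_k=\eta^kL_0$ and $\omega_k=\omega(5A_*L_k)$. By the square-Dini condition we can fix $L_0$ so small that $w$ is trapped at $(I_0,L_0)$, that $5A_*L_0<1$, and that
$$c_*^{-2}\sum_{k\ge0}\omega_k^2\le\mu_0 .$$
Define $\mu_{k+1}=\max\{q\mu_k,\ c_*^{-2}\omega_{k+1}^2\}$. Then
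$$\mu_k\ge c_*^{-2}\omega_k^2,\qquad q\mu_k\le\mu_{k+1}\le\mu_k,\qquad\sum_k\mu_k\le\frac{2\mu_0}{1-q}.$$

We construct intervals $I_k$, with parameters $\theta_k,A_k,a_k$, such that $\mu(I_k)=\mu_k$, $I_{k+1}\subset3I_k$, and $w$ is trapped at $(I_k,L_k)$. Suppose $I_0,\dots,I_k$ are given. For $j<k$ we have $A_{j+1}\le A_j+\theta_j\le3A_j$, so
$$A_{j+1}^4-A_j^4\le108\mu_j .$$
Summing gives $A_k\le A_*$. Thus (4.1) holds at $(I_k,L_k)$, and Proposition 3.1 provides $I_{k+1}$.

**Step 4: convergence.** Let $\Phi(t)=t|t|^3$ and $s_k=\sum_{j\ge k}\mu_j$. Since $a_{k+1}\in3I_k$, we have $|\Phi(a_{k+1})-\Phi(a_k)|\le216\mu_k$. So $a_k$ converges to some $a$ with $|a|\le A_*$. The elementary inequality
$$|\Phi(t)-\Phi(t')|\ge\max\big\{\tfrac18|t-t'|^4,\ \tfrac12|t'|^3|t-t'|\big\}$$
gives
$$|a-a_k|\le C\min\{s_k^{1/4},\ s_k/A_k^3\}.\tag{4.2}$$

Put $\kappa_k=\sqrt{\theta_kA_k}=\sqrt{\mu_k}/A_k$ and $\varrho_k=\kappa_kL_k/2$. Then
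$$\theta_k\le\sqrt2\,\kappa_k,\qquad\kappa_k^4\le2\mu_k,\qquad\varrho_{k+1}\ge\eta\varrho_k/5,\qquad\varrho_k\to0 .$$
Also $\overline B_{\varrho_k}\subset Q_{I_k}(L_k)$. Trapping therefore gives $|w-a_kx_n|\le4\kappa_k\varrho_k$ on $\overline\Omega\cap\overline B_{\varrho_k}$.

The estimate of the theorem is trivial for $|x|>\varrho_0$. For $x\in\overline\Omega$ with $0<|x|\le\varrho_0$, take the largest $k$ with $|x|\le\varrho_k$. Then $\varrho_k\le5|x|/\eta$, so
$$|w(x)-ax_n|\le C\big(\kappa_k+|a-a_k|\big)|x|.\tag{4.3}$$
The right side is at most $Cs_k^{1/4}|x|$, and $(\eta/5)^{k+1}\varrho_0<|x|$. The sequence $s_k$ depends only on $\omega$ and tends to $0$. This proves (a).

In case (b) we have $q\le\eta^{2\alpha}$, so by induction
$$c_*^{-2}\omega_0^2\,\eta^{2\alpha k}\le\mu_k\le\mu_0\,\eta^{2\alpha k}.$$
Hence $s_k\le C\mu_k$, and (4.2) gives $|a-a_k|\le C\theta_k\le C\kappa_k$. Moreover,
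$$\kappa_k\le(2\mu_k)^{1/4}\le CL_k^{\alpha/2}\le C(\varrho_k/\kappa_k)^{\alpha/2},$$
that is, $\kappa_k\le C\varrho_k^{\alpha/(2+\alpha)}$. Now (4.3) proves (b). ∎

## 5. Proof of Theorem 2

We first extend (I$_n$) to bounded right-hand sides. We use Jensen's auxiliary solutions ([J]; see also the uniqueness proof in [Lq]).

> Let $h$ be infinity harmonic in $B_1$ with Lipschitz boundary values, and let $0<\varepsilon<1$. There is $h^+\in C(\overline B_1)$ with the same boundary values and with $h\le h^+\le h+C(n)\varepsilon$, such that every $C^2$ function $\psi$ touching $h^+$ from below in $B_1$ satisfies $|D\psi|\ge\varepsilon$ and $\Delta_\infty\psi\le0$ at the contact point.

**Proposition 5.1.** If $|u|\le1$ and $|\Delta_\infty u|\le1$ in $B_1$, then $\|u\|_{C^{1,\gamma_0}(B_{1/2})}\le C(n)$, where $\gamma_0=\alpha_n/11$.

*Proof.* Lemma 2.1, on punctured balls of radius $1/16$, shows that $u$ is $33$-Lipschitz in $B_{7/8}$. For $x_0\in B_{3/4}$ and small $t$, put
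$$v(x)=\frac{u(x_0+tx)-u(x_0)}{33t}.$$
Then $|v|\le1$ and $|\Delta_\infty v|\le t/4$ in $B_1$. Let $h$ be the infinity harmonic function in $B_1$ with boundary values $v$. Take $\varepsilon=t^{1/5}$, with $t$ so small that $\varepsilon\le1/8$ and $|h^+|\le2$.

Let $\phi(s)=s+\varepsilon(4-s^2)$. On $[-2,2]$ we have $\phi(s)\ge s$, $\phi'\ge1/2$ and $\phi''=-2\varepsilon$. For smooth $\psi$,
$$\Delta_\infty\phi(\psi)=\phi'^3\Delta_\infty\psi+\phi'^2\phi''|D\psi|^4 .$$
So $W=\phi(h^+)$ satisfies $\Delta_\infty W\le-\varepsilon^5/2=-t/2$, and $W\ge v$ on $\partial B_1$.

If $v-W$ had a positive maximum, doubling variables [CIL, Theorem 3.2] would give a vector $\zeta$ and matrices $X\le Y$ with
$$-t/4\le\langle X\zeta,\zeta\rangle\le\langle Y\zeta,\zeta\rangle\le-t/2,$$
which is impossible. Thus $v\le h+C\varepsilon$. The same argument for $-v$ gives $|v-h|\le Ct^{1/5}$.

Let $s=t^{1/10}$, so that $st=s^{11}$. By (I$_n$), on $B_{st}(x_0)$ the function $u$ differs from an affine function by at most
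$$Ct(s^2+s^{1+\alpha_n})\le C(st)^{1+\gamma_0}.$$
This holds for every $x_0\in B_{3/4}$ and every small radius $st$. Campanato's characterization of $C^{1,\gamma_0}$ finishes the proof. ∎

**Proof of Theorem 2.** Dividing $u$ by a constant, assume $\|u\|_\infty+\|f\|_\infty^{1/3}+\|g\|_{C^{1,\omega}}\le1$.

Let $y\in\partial\Omega$. After a rigid motion and a fixed dilation, $(u-u(y))/2$ satisfies the hypotheses of Theorem 1 with modulus $C\omega$. Here $p$ comes from the tangential part of $Dg(y)$, and the normal part contributes $O(|x|\omega(|x|))$ on $\partial\Omega$. So there are affine functions $\ell_y$ with $\ell_y(y)=u(y)$, $|D\ell_y|\le C$ and
$$|u(x)-\ell_y(x)|\le|x-y|\,\sigma(|x-y|)\qquad(x\in\overline\Omega),\tag{5.1}$$
where $\sigma$ is nondecreasing, independent of $y$, and $\sigma(0+)=0$.

For small $t$, the set $\Omega\cap B_t(y)$ contains a ball of radius $t/4$. Comparing (5.1) for two boundary points on this ball gives
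$$|D\ell_y-D\ell_{y'}|\le C\sigma(2t)\qquad\text{if }|y-y'|\le t.\tag{5.2}$$

Let $x\in\Omega$, let $y$ be a nearest boundary point, and put $\rho=|x-y|$. By (5.1), $|u-u(y)|\le C\rho$ in $B_\rho(x)$. Proposition 5.1, rescaled, gives
$$|Du(x)|\le C,\qquad[Du]_{C^{0,\gamma_0}(B_{\rho/2}(x))}\le C\rho^{-\gamma_0}.\tag{5.3}$$
Also $|u-\ell_y|\le2\rho\,\sigma(2\rho)$ in $B_\rho(x)$. Taking difference quotients of length $s\rho$ with $0<s<1/2$, we obtain $|Du(x)-D\ell_y|\le4\sigma(2\rho)/s+Cs^{\gamma_0}$. For small $\rho$, the choice $s=\sigma(2\rho)^{1/2}$ yields
$$|Du(x)-D\ell_y|\le C\sigma(2\rho)^{\gamma_0/2}.\tag{5.4}$$

Now let $x,x'\in\Omega$ with $t=|x-x'|$ small. If one of them is at distance at least $\sqrt t$ from $\partial\Omega$, use (5.3). Otherwise their nearest boundary points are within $3\sqrt t$ of each other, and we use (5.2) and (5.4). In both cases
$$|Du(x)-Du(x')|\le Ct^{\gamma_0/2}+C\sigma(6\sqrt t)^{\gamma_0/2}.$$
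So $Du$ is bounded and uniformly continuous, and $u\in C^1(\overline\Omega)$. If $\omega(t)=t^\alpha$, Theorem 1(b) gives the stated estimate with $\gamma=\gamma_0\bar\alpha/(8+4\bar\alpha)$. ∎

## 6. Proof of Theorem 3

We use standard facts about infinity harmonic functions [J, CEG, Lq]: solvability of the Dirichlet problem, the comparison principle, the strong maximum principle, and preservation of the Lipschitz constant of the boundary data.

### Part (a)

Let $\omega$ be a modulus that is not square-Dini, and put $\Psi(t)=\int_0^t\omega$. By concavity, $\Psi(t)\ge t\omega(t)/2$. The ratio $\omega(t)/t$ is monotone and cannot be bounded, so it tends to $\infty$ as $t\downarrow0$.

We first show that Hopf's lemma fails at a boundary point with profile $\Psi$.

**Lemma 6.1.** Let $v$ be continuous near $0$ in $\{x_n\ge0\}$, with $\Delta_\infty v\ge0$ where $x_n>0$. Suppose $0\le v\le M_0x_n$, and $v=0$ where $x_n\le\Psi(|x_1|)$. Then $v(te_n)=o(t)$ as $t\downarrow0$.

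*Proof.* Let $R(\rho,\kappa)=\{|x'|\le\rho,\ 0\le x_n\le\rho/\kappa\}$, where $x=(x',x_n)$, and let $\lambda=r/32$. Suppose that $v$ is defined on $R(\rho,\kappa)$ and that $\kappa\le\min\{1,2^{-12}\omega(\rho)\}$. We claim that
$$v\le Mx_n\text{ on }R(\rho,\kappa)\quad\Longrightarrow\quad v\le(1-\beta\kappa^2)Mx_n\text{ on }R(\lambda\rho,\kappa).\tag{6.1}$$

Put $H=\rho/\kappa$. We apply Lemma 3.3 to $v(Hx)/(MH)$ in the half-space, with $p=0$, $\varepsilon=0$ and $\theta=\kappa^2$. Take $z=\kappa re_1+4me_n\in Q_r$. Then $Hz_1=r\rho$, and
$$Hz_n=2^{11}r^2\kappa\rho\le\tfrac12r^2\rho\,\omega(\rho)\le\tfrac12r\rho\,\omega(r\rho)\le\Psi(r\rho).$$
So $v(Hz)=0$, and (3.1) holds. This proves (6.1).

Put $\rho_k=(\lambda/2)^k\rho_0$ and $t_k=2^{-12}\omega(\rho_k)$. Define
$$\kappa_0=t_0,\qquad\kappa_{k+1}=\max\{\kappa_k/2,\ t_{k+1}\},\qquad R_k=R(\rho_k,\kappa_k).$$
For small $\rho_0$, we have $\kappa_k\le1$ and $v$ is defined on $R_0$. Also $R_{k+1}\subset R(\lambda\rho_k,\kappa_k)\subset R_k$.

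Call $k$ *good* if $\kappa_k=t_k$. The index $0$ is good, and $\kappa_k=\kappa_{k-1}/2$ at every index that is not good. Hence
$$\frac43\sum_{k\text{ good}}\kappa_k^2\ge\sum_k\kappa_k^2\ge\sum_kt_k^2=\infty .$$
Applying (6.1) at each good index gives $v\le M_kx_n$ on $R_k$, where
$$M_k=M_0\prod_{j<k,\ j\text{ good}}(1-\beta\kappa_j^2)\longrightarrow0.\qquad∎$$

We now place such points along a sequence tending to $0$. Let $s_j=4^{-j}$ for $j\ge1$, and define
$$\zeta(t)=\sum_j\operatorname{sgn}(t-s_j)\min\big\{|t-s_j|,\ (s_j/4-|t-s_j|)_+\big\},\qquad\varphi(t)=\int_0^t\operatorname{sgn}(\zeta)\,\omega(|\zeta|).$$
The summands have disjoint supports, so $\zeta$ is $1$-Lipschitz and $\varphi'$ has modulus $2\omega$. Moreover $\varphi\le0=\varphi(0)$, and
$$\varphi(t)=\varphi(s_j)+\Psi(|t-s_j|)\qquad\text{for }|t-s_j|\le s_j/8 .$$

Let $\Omega$ be a bounded $C^{1,\omega}$ domain that coincides with $\{x_n>\varphi(x_1)\}$ in $B_2$. Let $g\ge0$ be smooth, zero in $B_1$, and not identically zero on $\partial\Omega$. The infinity harmonic function $u$ with data $g$ is Lipschitz, and it is positive in $\Omega$.

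Extend $u$ by zero to $B_1$. The extension is a subsolution, because a test function touching it from above at a zero has vanishing gradient there. For large $j$, Lemma 6.1 applies at $y_j=s_je_1+\varphi(s_j)e_n$. It gives $\partial_nu(y_j)=0$.

On the other hand, $B_{1/4}(e_n/4)\subset\Omega$. Comparison with a cone in this ball gives
$$u(te_n)\ge4t\,u(e_n/4)\qquad(0<t<1/4).$$
If $u$ were in $C^1(\overline\Omega)$, we would have $\partial_nu(0)>0$. Since $y_j\to0$, this is a contradiction. ∎

### Part (b)

Let $\Omega\subset B_{1/2}$ be a smooth domain that coincides with $\{x_n>0\}$ in $B_{1/4}$. Let
$$g(x)=x_1-(x_1)_+^{1+\alpha}.$$
On $B_{1/2}$, $g$ is $1$-Lipschitz and $g\le x_1$. So $u$ is $1$-Lipschitz and $u\le x_1$.

For small $L>0$ put $m=L^{1+\alpha}$, $\rho=\sqrt{mL}/3$ and $s=\rho^2/(96L^2)$. Consider the cylinder
$$Z=\{|x_1|<2L,\ \ |x-x_1e_1-2\rho e_n|<\rho\}\Subset\Omega .$$
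On its face $x_1=2L$,
$$u(x)\le g(Le_1)+|x-Le_1|\le2L-m+\frac{9\rho^2}{2L}=x_1-\frac m2 .$$

Let $z=-3Le_1+2\rho e_n$ and $\Gamma(x)=-2L+(1-s)(|x-z|-L)$. Then
$$\Gamma(x)-x_1=(1-s)\big(|x-z|-(x_1+3L)\big)-s(x_1+2L).$$
This quantity is

- at least $0$ on the face $x_1=-2L$;
- at least $-4sL=-m/216$ on the face $x_1=2L$;
- at least $\rho^2/(24L)-4sL=0$ on the side of $Z$, where $|x-z|\le6L$.

So $u\le\Gamma$ on $\partial Z$, and hence in $Z$ by Lemma 2.1. In particular,
$$u(2\rho e_n)\le-2sL=-m/432 .$$
The Lipschitz bound gives
$$u(2\rho e_n)\ge g(Le_1)-\sqrt{L^2+4\rho^2}\ge-2m .$$
With $t=2\rho=\frac23L^{1+\alpha/2}$ we have $m=(3t/2)^{1+\alpha/(2+\alpha)}$. Hence $-u(te_n)\asymp t^{1+\alpha/(2+\alpha)}$. ∎
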